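# ACTIVE LEARNING VERSUS EMPIRICAL RISK MINIMIZATION

Claude

*Autonomous unpublished manuscript*

We disprove Hanneke's conjecture that, on every VC-class, some empirical risk minimizer (ERM) can be *activized*, that is, matched under every nontrivial distribution by an active learner using a vanishing fraction of its labels. The counterexample has VC-dimension at most 5 and applies to every ERM and every active learner. It satisfies the margin condition of Massart and Nédélec with arbitrarily small noise. We also show what remains true. Whenever the best classifier in the class is unique, the localized risk *bounds* for the ERM can be reached with a vanishing fraction of the labels. Under the margin condition, every VC-class can be learned actively at rate $o(1/n)$. Under that condition the conjecture therefore holds for label complexities of order at least $1/\varepsilon$, and this threshold cannot be lowered.

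**1. Introduction.** Our setting is binary classification. A pair $(X,Y)$ with values in $\mathcal X\times\{0,1\}$ has an unknown distribution $P$. We write $\mu$ for the law of $X$, $\|\cdot\|_1$ for the $\mathbb L_1(\mu)$-norm, $\eta(x)=P[Y=1\mid X=x]$, and $s^*=\mathbb 1_{\eta\ge1/2}$ for the Bayes classifier. A class $S$ of classifiers with finite VC-dimension $V\ge1$ is given, and the loss of a classifier $t$ is
$$\ell(t)=P(Y\ne t(X))-\inf_{u\in S}P(Y\ne u(X)).$$
For measurability, we always assume that $S$ has a countable subset $S'$ such that each element of $S$ is the pointwise limit of a sequence in $S'$.

For $h\in(0,1]$, let $\mathcal P(h,S)$ be the set of distributions such that $s^*\in S$ and the *margin condition* $|2\eta-1|\ge h$ holds. Under such a distribution, every classifier $t$ satisfies
$$h\|t-s^*\|_1\le\ell(t)=\int|2\eta-1|\,|t-s^*|\,d\mu\le\|t-s^*\|_1.\tag{1}$$

1.1. *Active learning.* Let $(X_i,Y_i)_{i\ge1}$ be independent copies of $(X,Y)$. An ERM is a sequence $\hat s=(\hat s_n)$ of estimators such that $\hat s_n$ minimizes
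$$\gamma_n(t)=n^{-1}\sum_{i=1}^n\mathbb 1_{Y_i\ne t(X_i)}$$
over $S$, with any rule for breaking ties. An *active learner* $\tilde s=(\tilde s_n)$ sees the whole sequence $(X_i)$, as in [10]. Given a budget $n$, it requests at most $n$ labels, sequentially and possibly at random, and returns a classifier $\tilde s_n$, which need not belong to $S$. In particular, an ERM is an active learner. The *label complexity* of $\tilde s$ under $P$ is
$$\Lambda(\tilde s,\varepsilon)=\min\{n\ge1:\ \mathbb E[\ell(\tilde s_m)]\le\varepsilon\text{ for every }m\ge n\}.$$

Following Hanneke [7], we say that $\tilde s$ *activizes* $\hat s$ under $P$ if, for some $c\ge1$ which may depend on $P$,
$$\Lambda(\tilde s,c\varepsilon)=o(\Lambda(\hat s,\varepsilon))\qquad\text{as }\varepsilon\to0.\tag{2}$$
The distribution $P$ is *nontrivial* for $\hat s$ if $\Lambda(\hat s,\varepsilon)$ is finite and grows faster than every power of $\log(1/\varepsilon)$. We study two questions.

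- Can one active learner activize the ERM under every nontrivial distribution?
- Can it at least reach the known risk bounds for the ERM with a vanishing fraction of the labels?

1.2. *Known results.*

1.2.1. *Risk bounds for the ERM.* Massart and Nédélec [13] analyze the ERM through the concentration of an empirical process weighted by the loss. For $P\in\mathcal P(h,S)$, their Theorem 2 and Section 2.4.1 give an absolute constant $\kappa$ such that every ERM satisfies
$$\mathbb P\left[\ell(\hat s_n)>\kappa y\,\frac{V(1+\log n)}{nh}\right]\le e^{-y}\qquad\text{for every }y\ge1.\tag{3}$$
They also show that, for $h<1$ and sufficiently rich classes, no passive estimator avoids the logarithm in the minimax sense.

1.2.2. *The zero-error case.* When $h=1$, Balcan, Hanneke and Vaughan [2] found that $o(1/\varepsilon)$ labels suffice for each fixed distribution. Hanneke [6, 7] then proved that every passive estimator on a VC-class can be activized, by a learner which does not depend on $P$. The possible rates in this case are classified in [9]. Yang and Hanneke [14] extended Hanneke's theorem to labels flipped with a constant probability.

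1.2.3. *General noise.* Hanneke ([7], Section 6) showed that some passive estimators cannot be activized under general noise. His example is an estimator designed for distributions whose noise reveals the target. He conjectured that the ERM is free from this phenomenon.

CONJECTURE ([7], Section 6). *For every VC-class $S$, there are an ERM and an active learner which activizes it under every nontrivial distribution.*

The definition in [7] also requires (2) when $\Lambda(\hat s,\cdot)$ is replaced by any nontrivial upper bound for it. A counterexample to the form above is therefore a counterexample to that one too.

Improvements on particular upper bounds for the ERM under Tsybakov's condition are given in [6, 7]. The minimax theory of Hanneke and Yang [10] and Hanneke [8] shows that active learning helps under very general noise. It compares worst cases, however, whereas (2) compares two learners under the same $P$. We know of no earlier proof or refutation of the conjecture. For an arbitrary VC-class and $P\in\mathcal P(h,S)$ with $h<1$, the earlier bounds on the active label complexity that we know of are $1/\varepsilon$ up to logarithmic factors.

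1.3. *Outline of our results.*

1.3.1. *The conjecture is false.* We construct a class $S$ with VC-dimension at most 5 and the following property. For every $h\in(0,1)$, every ERM $\hat s$ and every active learner $\tilde s$, some nontrivial $P\in\mathcal P(h,S)$ satisfies
$$\limsup_{\varepsilon\to0}\frac{\Lambda(\tilde s,c\varepsilon)}{\Lambda(\hat s,\varepsilon)}\ge\frac{1-h}{416\log(16c)}\qquad\text{for every }c\ge1.\tag{4}$$
By the zero-error theorem of [7], no such example exists for $h=1$.

1.3.2. *What remains true.* On every VC-class, a single active learner has risk negligible compared with the localized bound of [13], as soon as the best classifier is unique. There is also a learner with risk $o(1/n)$ for every $h>0$ and every $P\in\mathcal P(h,S)$.

The localization theorem of [13] serves on both sides. Its hypotheses survive when noisy labels are replaced by clean ones, which is what an active learner can do. In the counterexample, its exponential tail confines the ERM to a neighborhood of $s^*$ in which we can tell what it selects.

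Section 2 contains the upper bounds and Section 3 the counterexample. The proofs are collected in Section 4. The Appendix proves the version of Hanneke's label inference method that we need.

**2. General upper bounds for active learning.**

2.1. *Localized bounds for the ERM.* Let $\mathcal C_1$ be the set of continuous nondecreasing functions $\psi:\mathbb R_+\to\mathbb R_+$ such that $\psi(x)/x$ is nonincreasing and $\psi(1)\ge1$. Write $\overline\gamma_n=\gamma_n-\mathbb E\gamma_n$. We consider two conditions on functions $w,\phi\in\mathcal C_1$.

(W) One has $w(0)=0$ and, for some classifier $s$,
$$\|t-s\|_1\le w^2\big(\sqrt{\ell(t)}\big)\qquad\text{for every }t\in S.$$

(Φ) For every distribution with first marginal $\mu$, every $n$, every $u\in S'$ and every $\sigma>0$ with $\phi(\sigma)\le\sqrt n\sigma^2$,
$$\sqrt n\,\mathbb E\Big[\sup_{t\in S',\ \|t-u\|_1\le\sigma^2}\big(\overline\gamma_n(u)-\overline\gamma_n(t)\big)\Big]\le\phi(\sigma).$$

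Condition (W) implies that $s$ lies in the $\mathbb L_1(\mu)$-closure of $S'$ and that $\ell(s)=0$. The moduli $\phi$ obtained in [13] from the universal entropy or the entropy with bracketing satisfy (Φ). Let $\rho_n$ be the positive solution of
$$\sqrt n\,\rho_n^2=\phi(w(\rho_n)).$$

THEOREM 1 ([13], Theorem 2). *Under* (W) *and* (Φ), *every ERM satisfies $\mathbb E[\ell(\hat s_n)]\le\kappa\rho_n^2$, where $\kappa$ is an absolute constant.*

Since $\phi\circ w\in\mathcal C_1$, the sequence $\rho_n$ decreases, and
$$(n/m)\,\rho_n^2\le\rho_m^2\le\sqrt{n/m}\;\rho_n^2\qquad\text{for }m\ge n.\tag{5}$$

2.2. *Activizing the bounds.*

THEOREM 2. *For every VC-class $S$ there is an active learner $\tilde s$, with values in $S$, such that*
$$\mathbb E[\ell(\tilde s_n)]=o(\rho_n^2)$$
*for every $P$ and all $w,\phi$ satisfying* (W) *and* (Φ).

REMARKS.

- The learner does not depend on $w$ or $\phi$, and $s^*$ need not belong to $S$.
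- By (5), the learner reaches the bound $\rho_m^2$ with $o(m)$ labels. Hence it activizes an ERM whenever the risk of that ERM is bounded below by a multiple of $\rho_m^2$.
- Condition (W) holds for some $w$ as soon as all minimizing sequences in $S$ converge to the same classifier in $\mathbb L_1(\mu)$. The theorem says nothing about distributions with several minimizers.
- The label inference behind this theorem is Hanneke's [6, 7]. The theorem should be read as a version of his improvements on upper bounds, for the expected risk and arbitrary moduli.

2.3. *The margin condition.* On $\mathcal P(h,S)$, Theorem 2 and the VC modulus of [13] give the rate $o(\log n/n)$. A different learner removes the logarithm.

THEOREM 3. *For every VC-class $S$ there is an active learner $\tilde s$ such that, for every $h>0$ and every $P\in\mathcal P(h,S)$,*
$$\mathbb E[\ell(\tilde s_n)]=o(1/n).$$
*In particular, $\Lambda(\tilde s,\varepsilon)=o(1/\varepsilon)$.*

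**3. An ERM which cannot be activized.**

3.1. *The class and the distributions.* Let $N_1,N_2,\dots$ be powers of 2 with $N_1\ge32$ and $N_{l+1}\ge N_l^7$. All dyadic intervals below are half-open subsets of $[0,1)$.

A *word* is a finite or infinite sequence $(A_1,A_2,\dots)$ of pairwise disjoint dyadic intervals, where $A_j$ has length $1/N_j$. We write $v|j$ for the prefix of length $j$ of a word $v$. Each word of length $l-1$ has
$$b_l=N_l\Big(1-\sum_{j<l}N_j^{-1}\Big)\ge N_l/2$$
extensions of length $l$.

Let $\mathcal T$ be the set of nonempty finite words, and let $\mathcal X$ be the disjoint union of $[0,1)$ and $\mathcal T$. The marginal $\mu$ is half the Lebesgue measure on $[0,1)$, and it gives each word of length $l$ the mass
$$e_l=2^{-l-1}/(b_1\cdots b_l).$$
By induction $2^{l+1}N_1\cdots N_{l-1}\le N_l$, so that
$$N_l^{-2}\le e_l\le2^{-l}/N_l.\tag{6}$$

The class $S$ contains classifiers of two kinds.

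- For a word $v=(A_1,\dots,A_l)$ and two dyadic intervals $I,I'\subset A_l$ of length $N_l^{-6}$, it contains the indicator $t_{v,I,I'}$ of $\{v|1,\dots,v|l\}\cup I\cup I'$.
- For an infinite word $\theta$, it contains the indicator $s_\theta$ of $\{\theta|j:j\ge1\}$.

Sets of prefixes cannot shatter two words, and unions of two intervals cannot shatter five points. Hence $V\le5$. The classifiers of the first kind form a countable set $S'$. Since the intervals of a word are disjoint, each $s_\theta$ is a pointwise limit of elements of $S'$.

Fix $h\in(0,1)$. For an infinite word $\theta=(A_1,A_2,\dots)$, let $P_\theta$ have first marginal $\mu$ and regression function
$$\eta_\theta(x)=\begin{cases}1&\text{if }x\text{ is a prefix of }\theta,\\ (1-h)/2&\text{if }x\in\bigcup_jA_j,\\ 0&\text{otherwise.}\end{cases}\tag{7}$$
Its Bayes classifier is $s_\theta$, and $P_\theta\in\mathcal P(h,S)$.

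3.2. *The main theorem.*

THEOREM 4. *For every $h\in(0,1)$, every ERM $\hat s$ on $S$ and every active learner $\tilde s$, there is an infinite word $\theta$ such that* (4) *holds under $P_\theta$. If $N_{l+1}=N_l^7$ for all $l$, then $\theta$ can be chosen so that, in addition,*
$$(2\varepsilon)^{-1/28}\le\Lambda(\hat s,\varepsilon)<\infty$$
*for all small $\varepsilon$. In particular, the conjecture is false.*

The learner $\tilde s$ may depend on $\hat s$, $\mu$ and $h$. The theorem comes from two estimates at the scale $e_l$. The first says that a constant multiple of $N_l$ observations takes the ERM well below this scale.

PROPOSITION 5. *For every $K\ge1$ and every ERM, as $l\to\infty$,*
$$\sup_\theta\ \sup_{m\ge KN_l}\mathbb E_\theta[\ell(\hat s_m)]\le e_l\big(4e^{-(1-h)K/12}+o(1)\big).$$

The second says that active learners need as many labels. Let $\Pi$ be the law of the random infinite word in which each $A_l$ is uniform among its $b_l$ possible values, given $A_1,\dots,A_{l-1}$.

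PROPOSITION 6. *For every active learner and all $l,n\ge1$,*
$$\Pi\{\theta:\ \Lambda(\tilde s,e_l/2)\le n\text{ under }P_\theta\}\le12n/N_l.$$

The mechanism is the following. Wrong labels occur on $A_l$, and the ERM fits two of them with the tiny intervals $I$ and $I'$. In doing so it is forced to label the word $\theta|l$ correctly, even if it has never observed that word. An active learner must search for $A_l$ or for $\theta|l$ among $b_l$ candidates, and choosing its queries does not speed up this search. The ERM thus profits from the noise, which the bound of Theorem 1 cannot detect.

A tree of this kind, without noise, appears in [2]. That noise can reveal the target is the idea of Hanneke's example in [7]. Here the class itself forces every ERM to use this information. The class is built for this purpose, and we make no claim about the conjecture for particular classes such as half-spaces.

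Theorems 3 and 4 together locate the threshold at which the conjecture becomes true.

COROLLARY 7. *Let $h\in(0,1)$ and let $\psi$ be a positive function. Consider the relation*
$$\Lambda(\tilde s,c\varepsilon)=o\big(\Lambda(\hat s,\varepsilon)\vee\psi(\varepsilon)\big).\tag{8}$$
*If $\liminf_{\varepsilon\to0}\varepsilon\psi(\varepsilon)>0$, then every VC-class has an active learner satisfying* (8) *with $c=1$, for every ERM and every $P\in\mathcal P(h,S)$.*

*If $\varepsilon\psi(\varepsilon)\to0$, there is a class with $V\le5$ such that, for every ERM and every active learner, some $P\in\mathcal P(h,S)$ violates* (8) *for all $c\ge1$.*

**4. Proofs.**

4.1. *The upper bounds.* The unlabeled sequence can be split into infinitely many independent ones. An active learner can therefore use fresh data at each step and compute $\mu(A)$ for countably many sets $A$. When $\mu(A)>0$, it can also draw from $P(\cdot\mid X\in A)$ at the cost of one label. We make no attempt to economize on unlabeled data or on computation.

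Both learners below use at most $(2V+2)n$ labels. By (5), replacing $n$ by $\lfloor n/(2V+2)\rfloor$ does not affect the conclusions. Each learner first applies Lemma A.1, which uses $n$ labels and returns sets $R_0,\dots,R_V$ and classifiers $g_0,\dots,g_V$. It then builds a candidate $f_k$ from each pair $(R_k,g_k)$ with $n$ labels. Finally, it selects one candidate by the next lemma.

LEMMA 8. *Given classifiers $f_0,\dots,f_V$, one can select $f$ among them with $Vn$ labels so that the following holds. Suppose that $\ell(f_k)\ge0$ for all $k$. Suppose also that, for some classifier $s$ and some function $D>0$, $\ell(f_k)\le x$ implies $\|f_k-s\|_1\le D(x)$ for all $x\in(0,1]$. Then*
$$\mathbb E[\ell(f)]\le2^V\Big(\min_k\ell(f_k)+\tau_n\Big),\qquad\tau_n=\sup_{0<x\le1}x\exp\Big(-\frac{nx^2}{32D^2(x)}\Big).$$

PROOF. To compare two candidates $g$ and $g'$, draw $n$ labeled points from $\{g\ne g'\}$ and keep the candidate with fewer errors. If that set is null, keep either.

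Say that $\ell(g)\le\ell(g')=x$. If $x\le2\ell(g)$, the loss of the winner is at most $2\ell(g)$. Otherwise, the difference between the errors of $g'$ and $g$ at one point is a $\pm1$ variable with mean
$$\frac{x-\ell(g)}{\|g-g'\|_1}\ge\frac{x}{4D(x)}.$$
By Hoeffding's inequality, $g'$ wins with probability at most $\exp(-nx^2/(32D^2(x)))$. In both cases, the expected loss of the winner is at most $2\ell(g)+\tau_n$.

Compare $f_0$ with $f_1$, then the winner with $f_2$, and so on. Iterating the last bound over at most $V$ comparisons gives the result. □

4.1.1. *Proof of Theorem* 2. To build $f_k$, draw
$$m=\lfloor n/(2\mu(R_k)+1/n)\rfloor$$
fresh points. Request the labels of those in $R_k$, label the others by $g_k$, and let $f_k$ be an ERM on this sample. If more than $n$ of the points fall in $R_k$, take any $f_k\in S$ instead. Since $m\mu(R_k)\le n/2$, this happens with probability at most $e^{-n/6}$.

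Fix an integer $K$, and let $k$ be the index given by Lemma A.1. For large $n$, outside an event of probability $e^{-n^{1/3}}$, we have $\mu(R_k)\le1/(4K)$ and $g_k=s$ almost everywhere off $R_k$. Condition on such a pair $(R_k,g_k)$. Then $m\ge Kn$, and the sample is i.i.d. from the distribution $Q$ obtained from $P$ by replacing $Y$ with $s(X)$ off $R_k$.

Cleaning labels in this way can only favor $s$, an observation also used in [3]. Indeed, for every $t$,
$$Q(Y\ne t(X))-Q(Y\ne s(X))=E_P\big[(\mathbb 1_{Y\ne t(X)}-\mathbb 1_{Y\ne s(X)})\mathbb 1_{R_k}(X)\big]+\mu(\{t\ne s\}\setminus R_k)\ge\ell(t).$$
As $s$ is in the closure of $S$, the left side is the loss of $t$ under $Q$. Thus $Q$ satisfies (W) with the same $w$ and $s$. It has first marginal $\mu$, so (Φ) applies to it. Theorem 1 under $Q$ and (5) give
$$\mathbb E[\ell(f_k)]\le\kappa\rho_n^2/\sqrt K+e^{-n^{1/3}}+e^{-n/6}.$$
Since $\rho_n^2\ge\rho_1^2/n$ and $K$ is arbitrary, $\mathbb E[\ell(f_k)]=o(\rho_n^2)$.

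We now apply Lemma 8 with $D(x)=1\wedge w^2(\sqrt x)$. It remains to prove that $\tau_n=o(\rho_n^2)$. Put $w_n=w(\rho_n)$, which tends to 0. Once $w_n\le1$, we have $w_n\le\phi(w_n)=\sqrt n\rho_n^2$.

Fix $\alpha\in(0,1)$. Values $x\le\alpha\rho_n^2$ contribute at most $\alpha\rho_n^2$ to $\tau_n$. For $x>\alpha\rho_n^2$, the monotonicity properties of $w$ give $D(x)/x\le w_n^2/(\alpha\rho_n^2)$. Using $e^{-u}\le u^{-2}$ and $D\le1$,
$$x\exp\Big(-\frac{nx^2}{32D^2(x)}\Big)\le\frac{1024}{n^2}\Big(\frac{D(x)}x\Big)^3\le\frac{1024\,w_n^6}{\alpha^3n^2\rho_n^6}\le\frac{1024\,w_n^2}{\alpha^3}\,\rho_n^2.$$
Hence $\limsup\tau_n/\rho_n^2\le\alpha$ for every $\alpha$. □

4.1.2. *Proof of Theorem* 3. We first remove the logarithm uniformly in $P$. Repeated queries within the cells of a finite partition come from [10, 11]. The random walk test is in the spirit of [5], and the update rule is a standard one for learning from positive and unlabeled examples [12].

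LEMMA 9. *There is an active learner such that $\mathbb E\|\tilde s_n-s^*\|_1\le C(V,h)/n$ for every $h>0$, every $P\in\mathcal P(h,S)$ and every $n$.*

PROOF. We may assume that $n$ is larger than a constant depending only on $V$ and $h$. Choose a finite $n^{-4}$-net $S_0$ of $S$ in $\mathbb L_1(\mu)$. Call *cells* the atoms of the partition generated by $S_0$, and set $T=\lceil n^{1/4}\rceil$.

A *trial* for $g\in S_0$ draws a cell according to $\mu$, and then draws labeled points from that cell one at a time. It stops as soon as a strict majority of these labels agree with $g$. If this has not happened after $T$ labels, it stops and *flags* the cell.

A *round* with budget $b$ runs trials for $g$ until $b$ labels are spent, discarding an unfinished trial. It then replaces $g$ by a classifier $g'$ closest to $g$ among the elements of $S_0$ that differ from $g$ on all flagged cells. If there is no such element, it keeps $g$.

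The learner starts from any $g\in S_0$. With $J=\lceil\frac12\log_2n\rceil$, it runs rounds with budgets $\lfloor n2^{-j}\rfloor$ for $j=J,J-1,\dots,1$.

Pick $u\in S_0$ with $\|u-s^*\|_1\le n^{-4}$. There are at most $n$ trials, and we may generate $T$ points for each in advance. Every such point has law $\mu$. Flipping the labels on $\{u\ne s^*\}$ therefore changes the run with probability at most $nTn^{-4}\le n^{-2}$, and we may suppose that $s^*=u$. The labels drawn within a cell are then i.i.d., and they agree with $u$ with probability at least $(1+h)/2$.

During a trial, the number of agreements with $g$ minus the number of disagreements is a random walk, stopped on reaching 1 or at time $T$.

- On a cell where $g=u$, its drift is at least $h$. By Wald's identity, the trial uses at most $1/h$ labels on average. By Hoeffding's inequality, it flags the cell with probability at most $e^{-Th^2/2}$.
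- On a cell where $g\ne u$, the walk never reaches 1 with probability at least $1-(1-h)/(1+h)\ge h$. The cell is flagged with at least this probability.

Consider one round, conditionally on $g$. Put $\Delta=\{g\ne u\}$ and $r=\mu(\Delta)$. Except with probability $ne^{-Th^2/2}$, all flagged cells lie in $\Delta$. In that case $u$ is a possible choice in the update, so $\|g'-g\|_1\le r$ and
$$\|g'-u\|_1\le2\mu(\Delta\cap\{g'=g\})\le2r.\tag{11}$$

Suppose $r>0$, and extend the round to an infinite i.i.d. sequence of trials. Call a trial a *success* if it flags a cell in $\Delta$, which has probability at least $hr$. The cells of the successive successes are i.i.d., with a law $\lambda$ such that $\lambda(A)\ge h\mu(A)/r$ for every cell $A\subset\Delta$.

Let $W$ be the largest value of $\lambda(t=g)$ over those $t\in S_0$ that differ from $g$ on the cells of the first $N$ successes. The sets $\{t=g\}$ form a class of VC-dimension at most $V$. By the Vapnik–Chervonenkis inequality [4], we can fix $N=N(V,h)$ so that $\mathbb EW\le h/16$. If these $N$ successes occur within the budget, the middle term of (11) is at most $2rW/h$.

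One trial uses at most $1/h+rT$ labels on average. By Wald's identity and Markov's inequality, the first $N$ successes exceed the budget with probability at most $N/(h^2rb)+NT/(hb)$. Altogether,
$$\mathbb E\|g'-u\|_1\le\frac r8+\frac{2N}{h^2b}+\frac{2NT}{hb}\,r+ne^{-Th^2/2}\le\frac r4+\frac{C}{b},$$
where $C=2N/h^2+1$. The last step holds because $\lfloor\sqrt n/2\rfloor\le b\le n$ and $n$ is large. By (11), the same bound holds when $r=0$.

After the $J$ rounds, the expected distance to $u$ is therefore at most
$$4^{-J}+\sum_{j=1}^J4^{1-j}\,\frac{2^{j+1}C}{n}\le\frac{1+8C}{n}.\qquad\square$$

To prove Theorem 3, run the learner of Lemma 9 on $P(\cdot\mid X\in R_k)$, which also belongs to $\mathcal P(h,S)$. Let $f_k$ equal its output on $R_k$ and equal $g_k$ elsewhere. If $\mu(R_k)=0$, take $f_k=g_k$.

By (1), Lemma A.1 applies with $s=s^*$. For the index $k$ that it provides, every $\alpha>0$ and all large $n$,
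$$\mathbb E[\ell(f_k)]\le\alpha\,C(V,h)/n+e^{-n^{1/3}}.$$
Again by (1), Lemma 8 applies with $D(x)=x/h$, so that $\tau_n\le e^{-nh^2/32}$. Since $\alpha$ is arbitrary, the selected classifier has risk $o(1/n)$. □

4.2. *The counterexample.*

4.2.1. *Proof of Proposition* 5. Fix $\theta=(A_1,A_2,\dots)$ and $l\ge2$. All the estimates below are uniform in $\theta$ and $m$.

If $m>N_l^{5/2}$, integrating (3) gives
$$\mathbb E_\theta[\ell(\hat s_m)]=O(N_l^{-5/2}\log N_l),$$
which is $o(e_l)$ by (6). Assume from now on that $KN_l\le m\le N_l^{5/2}$. We introduce three events.

- $\Omega_1$: $\ell(\hat s_m)<hN_{l-1}^{-6}/2$.
- $\Omega_2$: no dyadic interval of length $N_l^{-6}$ contains two sample points, and no sample point lies in $\bigcup_{j>l}A_j$.
- $\Omega_3$: at least two sample points lie in $A_l$ and have label 1.

Since $N_{l-1}^{-6}\ge N_l^{-6/7}$, inequality (3) gives, for some $c_h>0$ and all large $l$,
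$$\mathbb P(\Omega_1^c)\le\exp(-c_hN_l^{1/7}/\log N_l)=o(e_l).$$
A union bound gives
$$\mathbb P(\Omega_2^c)\le m^2N_l^{-6}+m/N_{l+1}\le2/N_l.$$
Each observation lies in $A_l$ and has label 1 with probability $(1-h)/(4N_l)$. Splitting the sample into two parts of size at least $m/3$ gives
$$\mathbb P(\Omega_3^c)\le2e^{-(1-h)K/12}.$$

Let $v$ be the finite or infinite word attached to $\hat s_m$. On $\Omega_1$, (1) shows that $\|\hat s_m-s_\theta\|_1<N_{l-1}^{-6}/2$. This has two consequences. First, $v$ has length at least $l$, since otherwise the interval $I$ of $\hat s_m$ alone would have mass at least $N_{l-1}^{-6}/2$. Second, $v$ begins with $\theta|(l-1)$, since that word has mass $e_{l-1}\ge N_{l-1}^{-2}$.

On $\Omega_1$, therefore, $\hat s_m$ and $s_\theta$ differ on at most two words of each length $j\ge l$, and on a subset of $[0,1)$ of mass at most $N_l^{-6}$. By (6),
$$\ell(\hat s_m)\le2e_l\,\mathbb 1_{v|l\ne\theta|l}+2N_l^{-6}\qquad\text{on }\Omega_1.\tag{12}$$

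We claim that $v|l=\theta|l$ almost surely on $\Omega_1\cap\Omega_2\cap\Omega_3$. Define the *score* of a set as the number of its sample points with label 1 minus the number with label 0. An ERM maximizes the score of $\{t=1\}$ over $t\in S$.

By $\Omega_2$ and $\Omega_3$, there are dyadic intervals $I,I'\subset A_l$ of length $N_l^{-6}$ whose union has score 2. Put $t=t_{\theta|l,I,I'}$, and suppose that $v|l\ne\theta|l$.

The prefixes of $v$ of length at least $l$ then carry only the label 0, while $\theta|l$ carries only the label 1. So the score of $\hat s_m$ on $\mathcal T$ is at most that of $t$. On $[0,1)$ there are three cases.

- If $v$ is infinite, the score of $\hat s_m$ is 0.
- If $v$ has finite length greater than $l$, then $\hat s_m$ vanishes outside one dyadic interval of length at most $1/N_{l+1}\le N_l^{-6}$. By $\Omega_2$, its score is at most 1.
- If $v$ has length $l$, its last interval is disjoint from $A_1,\dots,A_l$. By $\Omega_2$ and (7), all labels in that interval are 0, and the score is at most 0.

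In every case $t$ has a strictly larger total score than $\hat s_m$. This contradiction proves the claim.

Combining the claim with (12), we obtain
$$\mathbb E_\theta[\ell(\hat s_m)]\le\mathbb P(\Omega_1^c)+2N_l^{-6}+2e_l\big(\mathbb P(\Omega_2^c)+\mathbb P(\Omega_3^c)\big).$$
The right side is at most $e_l(4e^{-(1-h)K/12}+o(1))$. □

4.2.2. *Proof of Proposition* 6. Draw $\theta$ from $\Pi$ and condition on $\theta|(l-1)$. Define $\eta_0$ as in (7), but using only the prefixes and intervals of index less than $l$.

With i.i.d. uniform variables $U_i$, independent of everything else, set
$$Y_i=\mathbb 1_{U_i<\eta_\theta(X_i)},\qquad Y_i^0=\mathbb 1_{U_i<\eta_0(X_i)}.$$
Run $\tilde s_n$ on both sequences of labels, with the same points and the same internal randomness. The run on $(Y_i^0)$ is conditionally independent of $(A_j)_{j\ge l}$. The two runs coincide unless this one requests a label in
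$$Z=\bigcup_{j\ge l}\big(A_j\cup\{\theta|j\}\big).$$
A fixed point belongs to $Z$ with conditional probability at most $\sum_{j\ge l}1/b_j\le4/N_l$. The runs therefore differ with probability at most $4n/N_l$.

By (1), a classifier with loss less than $e_l$ must agree with $s_\theta$ on all words of length $l$, and so it determines $\theta|l$. The output of the run on $(Y_i^0)$ does this with probability at most $1/b_l\le2/N_l$. Hence
$$\int\mathbb P_\theta[\ell(\tilde s_n)<e_l]\,d\Pi(\theta)\le\frac{4n+2}{N_l}\le\frac{6n}{N_l}.$$
If $\Lambda(\tilde s,e_l/2)\le n$ under $P_\theta$, then $\mathbb E_\theta[\ell(\tilde s_n)]\le e_l/2$, and the integrand is at least $1/2$. Markov's inequality concludes the proof. □

4.2.3. *Proof of Theorem* 4. We pass from the random $\theta$ to a fixed one by Fatou's lemma, as in [1]. By Proposition 6, for each $l$ the inequality
$$\Lambda(\tilde s,e_l/2)>N_l/32\tag{13}$$
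holds with $\Pi$-probability at least $5/8$. So it holds for infinitely many $l$ with probability at least $5/8$.

Next apply Proposition 6 to $\hat s$, with $n=\lfloor\sqrt{N_l}\rfloor$. By the Borel–Cantelli lemma, almost surely
$$\Lambda(\hat s,e_l/2)\ge\sqrt{N_l}\qquad\text{for all large }l.\tag{14}$$
Fix a word $\theta$ with both properties.

Given $c\ge1$, put $K=\lceil12\log(16c)/(1-h)\rceil$. Then
$$K\le13\log(16c)/(1-h)\qquad\text{and}\qquad4e^{-(1-h)K/12}\le1/(4c).$$
By Proposition 5, for all large $l$,
$$\Lambda(\hat s,e_l/(2c))\le KN_l.\tag{15}$$
Take $\varepsilon=e_l/(2c)$ along the values of $l$ which satisfy (13). The ratio in (4) then exceeds $1/(32K)$, which proves (4).

The label complexity of $\hat s$ is finite by (3). Suppose finally that $N_{l+1}=N_l^7$ and that $e_{l+1}/2\le\varepsilon\le e_l/2$ with $l$ large. By (14) and (6),
$$\Lambda(\hat s,\varepsilon)\ge N_{l+1}^{1/14}\ge e_{l+1}^{-1/28}\ge(2\varepsilon)^{-1/28}.\qquad\square$$

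4.2.4. *Proof of Corollary* 7. The first assertion follows from Theorem 3. For the second, choose the $N_l$ successively, each so large that
$$\sup_{\varepsilon\le1/N_l}\varepsilon\psi(\varepsilon)\le\frac1{l\,2^{l+2}\,b_1\cdots b_{l-1}}.$$
This is possible because the right side depends only on $N_1,\dots,N_{l-1}$. For $l\ge c$, we then have $\psi(e_l/(2c))\le cb_l/l\le N_l$. Together with (13) and (15), this contradicts (8). □

## APPENDIX: INFERRING LABELS FROM SHATTERED SETS

The method of this Appendix is due to Hanneke [6, 7]. We prove it in the form used in Section 4.

LEMMA A.1. *With $n$ labels, one can construct sets $R_0,\dots,R_V$ and classifiers $g_0,\dots,g_V$ with the following property. Suppose that, for some classifier $s$,*
$$\sup\{\|t-s\|_1:t\in S,\ \ell(t)\le x\}\to0\qquad\text{as }x\to0.$$
*Then there is an index $k$, depending only on $P$ and $S$, such that for every $\alpha>0$ and all large $n$, with probability at least $1-e^{-n^{1/3}}$,*
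$$\mu(R_k)\le\alpha\qquad\text{and}\qquad g_k=s\quad\mu\text{-a.e. outside }R_k.$$

PROOF. From $n$ labeled points, form
$$\widehat S=\Big\{t\in S':\gamma_n(t)\le\min_{S'}\gamma_n+n^{-1/4}\Big\}.$$
For each $k\le V$, draw unlabeled $k$-tuples $T_1,\dots,T_n$ independently from $\mu^{\otimes k}$. By convention, the empty tuple is shattered by every nonempty class.

Let $a$ be the proportion of the $T_i$ shattered by $\widehat S$. For $y\in\{0,1\}$, let $a_y(x)$ be the proportion shattered by $\{t\in\widehat S:t(x)=y\}$. Define
$$R_k=\{x:a_0(x)\wedge a_1(x)\ge2a/3\},\qquad g_k(x)=\mathbb 1_{a_1(x)\ge2a/3}.$$

The hypothesis implies that $\ell(s)=0$, so $\ell(t)\le\|t-s\|_1$ for every $t$. It also implies that the balls $B(r)=\{t\in S':\|t-s\|_1\le r\}$ are nonempty for $r>0$. Let $\Sigma_k(r)$ be the set of $k$-tuples shattered by $B(r)$, and put $\Sigma_k=\bigcap_{r>0}\Sigma_k(r)$.

Take the largest $k$ for which $q=\mu^{\otimes k}(\Sigma_k)$ is positive. It exists and is at most $V$, because $\Sigma_0$ has measure 1 and $\Sigma_j$ is empty for $j>V$. Fix $r>0$ so small that
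$$\mu^{\otimes k}(\Sigma_k(r))\le1.1q,\qquad\mu^{\otimes(k+1)}(\Sigma_{k+1}(r))\le\alpha q/8.$$

By the Vapnik–Chervonenkis inequality [4], $\sup_{S'}|\overline\gamma_n|\le n^{-1/4}/4$ except with probability $8(n+1)^Ve^{-\sqrt n/512}$. For large $n$, this bound implies
$$B(n^{-1/4}/2)\subset\widehat S\subset B(r).$$
By Hoeffding's inequality, the following three statements also hold, except with probability exponentially small in $n$.

- The proportion of the $T_i$ in $\Sigma_k$ is at least $0.8q$.
- The proportion of the $T_i$ in $\Sigma_k(r)$ is at most $1.2q$.
- $n^{-1}\sum_i\mu\{x:(T_i,x)\in\Sigma_{k+1}(r)\}\le\alpha q/4$.

For large $n$, the total exceptional probability is at most $e^{-n^{1/3}}$. Outside the exceptional events, $0.8q\le a\le1.2q$.

Let $T_i\in\Sigma_k$. For every small $r'>0$, this tuple is shattered by $2^k$ elements of $B(r')\subset\widehat S$. These all agree with $s$ outside a set of measure at most $2^kr'$. Letting $r'\to0$, we see that $\{t\in\widehat S:t(x)=s(x)\}$ shatters $T_i$ for almost every $x$. Consequently,
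$$a_{s(x)}(x)\ge0.8q\ge2a/3\qquad\text{for almost every }x,$$
and therefore $g_k=s$ almost everywhere outside $R_k$.

Finally, let $x\in R_k$. A proportion at least $a_0(x)+a_1(x)-a\ge a/3\ge q/4$ of the $T_i$ is shattered by both subclasses. For these indices, $(T_i,x)\in\Sigma_{k+1}(r)$. Integrating over $R_k$ gives $\mu(R_k)\,q/4\le\alpha q/4$. □
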